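\documentclass[a4paper, 12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsq}{\boldsymbol{q}}
\newcommand{\bsp}{\boldsymbol{p}}
\newcommand{\bslambda}{\boldsymbol{\lambda}}
\newcommand{\bstheta}{\boldsymbol{\theta}}
\newcommand{\bsC}{\boldsymbol{C}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\half}{\frac{1}{2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
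\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

\begin{center}
    \Large{\textbf{
    An elementary approach to the scattering theory of the hyperbolic
    $BC_n$ Sutherland and the rational $BC_n$
    Ruijsenaars--Schneider--van Diejen models
    }}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
In this paper, we give a short and self-contained proof of Pusztai's theorems
that the hyperbolic $BC_n$ Sutherland and the rational $BC_n$
Ruijsenaars--Schneider--van Diejen models with three coupling constants have
symplectic wave maps and factorized scattering maps. We obtain each phase
shift by following one eigenvector of the Lax matrix from $t = -\infty$ to
$t = \infty$. In a suitable gauge the matrix becomes triangular at both ends.
The proof needs no symplectic reduction, Cauchy determinants or spectral
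asymptotics of exponential matrix flows, and it derives the action-angle
duality of the two models instead of assuming it.
\end{abstract}
\newpage

\section{Introduction}
\label{SECTION_Introduction}
The particles of the Calogero--Moser--Sutherland systems \cite{Calogero,
Sutherland, Moser_1975} and of their relativistic counterparts, the
Ruijsenaars--Schneider--van Diejen (RSvD) models \cite{Ruij_Schneider,
van_Diejen}, are known for scattering like solitons: the asymptotic momenta
are conserved, and the phase shifts are sums of one- and two-body terms. For
the repulsive rational and hyperbolic models of type $A_n$ the complete
picture is in Ruijsenaars' paper \cite{Ruij_CMP1988}. Pusztai extended it to
the hyperbolic $C_n$ Sutherland model \cite{Pusztai_JPA2011}, and then to the
hyperbolic $BC_n$ Sutherland and the rational $BC_n$ RSvD models
\cite{Pusztai_NPB2013}. Our purpose is to prove the results of
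\cite{Pusztai_NPB2013} by simpler means, for the same couplings and with the
same error estimates.

Both models have the configuration space
\be
    \mfc = \{ x \in \bR^n \, | \, x_1 > \ldots > x_n > 0 \}.
\ee
Their phase spaces $\cP^S$ and $\cP^R$ are copies of $\mfc \times \bR^n$, with
coordinates $(q, p)$ and $(\lambda, \theta)$, and with symplectic forms
$\sum_a \dd q_a \wedge \dd p_a$ and $\sum_a \dd \lambda_a \wedge \dd \theta_a$.
Writing $w(x) = \sinh(x)^{-2}$, the Sutherland Hamiltonian is
$H^S = \half \sum_a p_a^2 + V(q)$, where
\be
    V(q) = \sum_{a} \left( g_1^2 w(q_a) + g_2^2 w(2 q_a) \right)
        + g^2 \sum_{a < b} \left( w(q_a - q_b) + w(q_a + q_b) \right)
\label{V}
\ee
and the real couplings obey $g^2 > 0$ and $g_1^2 + g_2^2 > 0$. The RSvD
Hamiltonian is
\be
    H^R = \sum_{a} \cosh(2 \theta_a) v_a(\lambda)
        + \frac{\nu \kappa}{4 \mu^2}
        \left( \prod_{a} \left( 1 + \frac{4 \mu^2}{\lambda_a^2} \right)
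            - 1 \right),
\label{H_R}
\ee
where $\mu \neq 0$, $\nu \neq 0$ and $\kappa$ are real, $\nu \kappa \geq 0$,
and $v_a > 0$ is given by
\be
    v_a(\lambda)^2 =
    \left( 1 + \frac{\nu^2}{\lambda_a^2} \right)
    \left( 1 + \frac{\kappa^2}{\lambda_a^2} \right)
    \prod_{b \neq a}
    \left( 1 + \frac{4 \mu^2}{(\lambda_a - \lambda_b)^2} \right)
    \left( 1 + \frac{4 \mu^2}{(\lambda_a + \lambda_b)^2} \right).
\label{v_a}
\ee
We use $(\mu, \nu, \kappa)$ for both models, setting
\be
    g^2 = \mu^2, \quad
    g_1^2 = \half \nu \kappa, \quad
    g_2^2 = \half (\nu - \kappa)^2.
\label{couplings}
\ee
This produces exactly the Sutherland couplings allowed above.

The proof in \cite{Pusztai_NPB2013} has two substantial inputs. One is the
action-angle duality of the two models, obtained by symplectic reduction in
\cite{Pusztai_NPB2012} on the basis of \cite{Pusztai_JPA2011, Pusztai_NPB2011}.
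It requires finding the RSvD Lax matrix, a deformed Cauchy matrix, and
computing the reduced symplectic form in the dual coordinates. The other is an
extension of Ruijsenaars' theorem on the eigenvalues of exponential matrix
flows (Theorem A2 in \cite{Ruij_CMP1988}). The later work
\cite{Pusztai_CMP2018} on hyperbolic van Diejen systems avoids reduction, but
it also depends on a dual Lax matrix and on such spectral asymptotics.

We use neither input. Repulsion alone makes the Sutherland wave maps
symplectomorphisms. To find the phase shifts, we attach to each eigenvector of
the Sutherland Lax matrix a number that is exactly exponential in time, and
we evaluate it at $t = \pm \infty$. This is easy, since after conjugation by
the exponential of the positions the Lax matrix has a triangular limit. The
same limit gives a trace formula for $H^R$, which linearizes the RSvD flow.

Several ingredients come from earlier work. Deducing phase shifts from
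exponentially evolving norming constants is Moser's method for the Toda
lattice \cite{Moser_Toda}, and evaluating conserved quantities on the limit of
a Lax matrix is a familiar device \cite{Moser_1975, RSS}. Our norming
constants occur in \cite{Ruij_CMP1988, Pusztai_JPA2011} as building blocks of
the dual Lax matrix. The idea that scattering theory proves the canonicity of
a duality map is due to Ruijsenaars \cite{Ruij_CMP1988}, and is also used in
\cite{Pusztai_CMP2018}. What appears to be new is the computation of the phase
shifts and of $H^R$ from the triangular limit.

Section \ref{SECTION_Preliminaries} contains three preparatory lemmas. In
section \ref{SECTION_Scattering_theory} we prove the two main results of
\cite{Pusztai_NPB2013}, stated here as theorems \ref{THEOREM_Sutherland} and
\ref{THEOREM_RSvD}, and in section \ref{SECTION_Discussion} we comment on the
method. Beyond linear algebra, we take for granted only the basic theory of
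smooth Hamiltonian differential equations and the perturbation theory of a
simple eigenvalue.

\section{Preliminaries}
\label{SECTION_Preliminaries}
Throughout, the indices $a, b$ run over $1, \ldots, n$, while $j, k$ run over
$1, \ldots, n$, $-1, \ldots, -n$ and label, in this order, the standard basis
$e_j$ of $\bC^{2 n}$. For vectors of positions or momenta we put
$x_{-a} = -x_a$. A scalar in a matrix formula stands for that multiple of the
identity.

\subsection{Consequences of repulsion}
The asymptotic states will lie in
\be
    \cP^\pm = \{ (x, y) \in \bR^n \times \bR^n \, | \, \pm y \in \mfc \},
\ee
equipped with the form $\sum_a \dd x_a \wedge \dd y_a$. The next lemma does not
use integrability. It belongs to the general theory of repulsive systems
\cite{Hubacher, Gorni_Zampieri}, but exponential decay permits a short proof.
We solve a Cauchy problem at infinity, as in \cite{Simon}, using the standard
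trick of compactifying time (see e.g. \cite{WXJ}).

\begin{LEMMA}
\label{LEMMA_repulsion}
The Sutherland flow is complete. For the trajectory $(\bsq(t), \bsp(t))$
starting at $(q, p) \in \cP^S$ there are $(q^\pm, p^\pm) \in \cP^\pm$ and
$r > 0$ such that
\be
    \bsq(t) = q^\pm + t p^\pm + O(e^{-r |t|}),
    \quad
    \bsp(t) = p^\pm + O(e^{-r |t|})
    \qquad (t \to \pm \infty).
\label{S_asymptotics}
\ee
The wave maps $W^S_\pm(q, p) = (q^\pm, p^\pm)$ are symplectomorphisms of
$\cP^S$ onto $\cP^\pm$.
\end{LEMMA}

\begin{proof}
By time reversal it suffices to treat $t \to \infty$. Omitting the zero terms
of (\ref{V}), write $V(q) = \sum_{\alpha \in \cR} c_\alpha w(\alpha \cdot q)$
with $c_\alpha > 0$. Then $\mfc$ is the set where all $\alpha \cdot q$ are
positive. Conservation of energy bounds $\bsp$ and keeps each
$\alpha \cdot \bsq$ away from zero, so the flow is complete. Moreover,
\be
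    \dot{\bsp} = \sum_{\alpha \in \cR} \phi_\alpha \alpha,
    \qquad
    \phi_\alpha(t) = -c_\alpha w'(\alpha \cdot \bsq(t)) > 0.
\label{force}
\ee
Pairing this with a fixed vector of $\mfc$ shows that every $\phi_\alpha$ is
integrable, so $\bsp$ has a limit $p^+$. As $\dot{\phi}_\alpha$ is bounded,
$\phi_\alpha \to 0$. Hence $\alpha \cdot \bsq \to \infty$ and
$\alpha \cdot p^+ \geq 0$.

Suppose that $\cR_0 = \{ \alpha \in \cR \, | \, \alpha \cdot p^+ = 0 \}$ is
non-empty, and let $\beta$ be the point of its convex hull nearest to the
origin. Then $\beta \cdot p^+ = 0$, $\beta \cdot \bsq \to \infty$, and
$\alpha \cdot \beta \geq 0$ for $\alpha \in \cR_0$. For $\alpha \notin \cR_0$
the function $\phi_\alpha$ decays exponentially. Therefore
\be
    \beta \cdot \bsp(t)
    = -\sum_{\alpha \in \cR} (\alpha \cdot \beta) \int_t^\infty \phi_\alpha
\ee
has an exponentially decaying upper bound, contradicting
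$\beta \cdot \bsq \to \infty$. Thus $p^+ \in \mfc$, every $\phi_\alpha$ decays
exponentially, and integrating (\ref{force}) twice gives
(\ref{S_asymptotics}).

The variables $(x, y) = (\bsq - t \bsp, \bsp)$ obey Hamilton's equations with
Hamiltonian $V(x + t y)$. In the time $s = 1 / t > 0$ the Hamiltonian becomes
\be
    K(s, x, y) = -s^{-2} V \left( (y + s x) / s \right).
\ee
Put $K = 0$ for $s \leq 0$. Then $K$ is smooth on the open set
$\{ (s, x, y) \, | \, y + s x \in \mfc \}$, because near a point with $s = 0$
each of its derivatives is $O(e^{-\delta / s})$ as $s \downarrow 0$, for some
$\delta > 0$. The slice $s = 0$ of this set is $\cP^+$, and the slice $s = 1$
is the image of $\cP^S$ under the symplectic map
$(q, p) \mapsto (\bsq(1) - \bsp(1), \bsp(1))$. By (\ref{S_asymptotics}), every
solution starting at $s = 1$ reaches $s = 0$, at the point $(q^+, p^+)$.
Conversely, a solution starting at $s = 0$ is a Sutherland trajectory for
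small $s > 0$, so it reaches $s = 1$ by completeness. The evolution generated
by $K$ is therefore a symplectomorphism of one slice onto the other, and the
claim on $W^S_+$ follows.
\end{proof}

\subsection{The Lax matrix of the Sutherland model}
Let $Q = \diag(q_j)$, $P = \diag(p_j)$ and $\bsC_{j, k} = \delta_{j, -k}$, and
let $E$ be the column vector with $E_j = \sgn(j)$. Define the matrix $X$ by
$X_{j, j} = 0$ and $X_{j, k} = \chi_{j, k}(q_j - q_k)$ for $j \neq k$, where
\be
    \chi_{j, k}(s) = \frac{-\ri \mu E_j E_k}{\sinh(s)} \quad (k \neq \pm j),
    \qquad
    \chi_{j, -j}(s) = \ri \frac{\nu + \kappa \cosh(s)}{\sinh(s)}.
\ee
Since $|X_{a, -a}|^2 = \kappa^2 + \nu \kappa w(q_a) + (\nu - \kappa)^2 w(2 q_a)$,
we have
\be
    V = \frac{1}{4} \sum_{j \neq k} |X_{j, k}|^2 - \frac{n \kappa^2}{2}.
\label{V_X}
\ee
We shall work with the Lax matrix of \cite{Feher_Pusztai, Pusztai_NPB2012} in
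two gauges,
\be
    L = P + X - \ri \kappa \bsC
    \quad \text{and} \quad
    \tL = e^Q L e^{-Q}.
\ee
The matrix $X$ is imaginary and antisymmetric, and $Q$, $P$, $X$ anticommute
with $\bsC$. This gives the first two of the relations
\be
    L^* \bsC + \bsC L = 0,
    \quad
    e^Q \bsC e^Q = \bsC,
    \quad
    \tL - \tL^* = 2 \ri \mu (1 - E E^*) + 2 \ri (\nu - \mu) \bsC.
\label{relations}
\ee
The third holds because the $(j, k)$ entry of $\tL - \tL^*$ is
$2 \sinh(s) X_{j, k} - 2 \ri \kappa \cosh(s) \bsC_{j, k}$, where
$s = q_j - q_k$. The Lax equation for $L$ is known (see
\cite{Pusztai_JMP2012}). We derive it here together with two companions.

\begin{LEMMA}
\label{LEMMA_Lax}
There are anti-Hermitian matrices $M$ and $\tM$, smooth in $q$ and commuting
with $\bsC$, such that along every Sutherland trajectory
\be
    \frac{\dd L}{\dd t} = [M, L],
    \quad
    \frac{\dd \tL}{\dd t} = [\tM, \tL],
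    \quad
    \frac{\dd}{\dd t} (E^* e^Q) = E^* e^Q (L - M).
\label{Lax}
\ee
\end{LEMMA}

\begin{proof}
For $j \neq k$ and $s = q_j - q_k$ set
\be
    \tM_{j, k} = \frac{X_{j, k}}{\sinh(s)},
    \qquad
    M_{j, k} = \coth(s) X_{j, k} - \ri \kappa \bsC_{j, k} = -\chi'_{j, k}(s),
\ee
and let $M_{j, j} = \tM_{j, j} = -\sum_{k \neq j} E_j \tM_{j, k} E_k$. Both
matrices are imaginary, symmetric and invariant under
$(j, k) \mapsto (-j, -k)$, so they are anti-Hermitian and commute with $\bsC$.
Also, $\tM E = 0$ and $E^* \tM = 0$. From
$1 - \coth(s) = -e^{-s} / \sinh(s)$ we get
\be
    \frac{\dd}{\dd t} e^Q = P e^Q = e^Q (L - M) + \tM e^Q.
\ee
This yields the last equation in (\ref{Lax}), as well as
\be
    \frac{\dd \tL}{\dd t} - [\tM, \tL] = e^Q Z e^{-Q},
    \quad \text{where} \quad
    Z = \frac{\dd L}{\dd t} - [M, L].
\label{Z}
\ee
It remains to show that $Z = 0$. Note that $Z$ is Hermitian and anticommutes
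with $\bsC$. By (\ref{relations}), the matrix $\tL - \tL^*$ is constant and
commutes with $\tM$. Subtracting from (\ref{Z}) its adjoint, we thus find
$\sinh(q_j - q_k) Z_{j, k} = 0$, so $Z$ is diagonal. Finally, by (\ref{V_X}),
\be
    -Z_{-a, -a} = Z_{a, a}
    = \dot{p}_a - 2 \sum_{k \neq a} (\chi_{a, k} \chi'_{a, k})(q_a - q_k)
    = \dot{p}_a + \frac{\partial V}{\partial q_a},
\ee
which vanishes by the equations of motion.
\end{proof}

\subsection{A triangular matrix}
Let $y \in \mfc$ or $-y \in \mfc$, and let $U$ be the upper triangular
$n \times n$ matrix with $U_{a, a} = y_a$ and $U_{a, b} = -2 \ri \mu$ for
$a < b$. With $\bse = (1, \ldots, 1)^T \in \bC^n$ we have
\be
    U^* - U = 2 \ri \mu (\bse \bse^* - 1).
\label{U_relation}
\ee
The limits of $\tL$ at infinite time will have the form
\be
    T(y) = \begin{bmatrix}
        U & U^* - U + 2 \ri \nu \\
        0 & -U^*
    \end{bmatrix}.
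\ee
This matrix is triangular if the indices are ordered as
$1, \ldots, n, -n, \ldots, -1$. Its diagonal entries $y_j$ are distinct, so
for each $j$ there is a unique vector $\psi^j$ with
$T(y) \psi^j = y_j \psi^j$ and $\psi^j_j = 1$. We abbreviate
\be
    \gamma_a = 1 + \frac{\kappa^2}{y_a^2},
    \qquad
    \pi_a = \prod_{b < a} \left( 1 + \frac{4 \mu^2}{(y_a - y_b)^2} \right),
    \qquad
    v_a = v_a(y).
\label{abbreviations}
\ee
These quantities do not change under $y \mapsto -y$.

\begin{LEMMA}
\label{LEMMA_triangular}
We have
\be
    |E^* \psi^a|^2 = \pi_a,
    \qquad
    |E^* \psi^{-a}|^2 = \frac{v_a^2}{\gamma_a \pi_a},
\label{T_sums}
\ee
and
\be
    \tr(T(y)^{-1} \bsC)
    = \frac{\ri \nu}{2 \mu^2}
    \left( \prod_a \left( 1 + \frac{4 \mu^2}{y_a^2} \right) - 1 \right).
\label{T_trace}
\ee
\end{LEMMA}

\begin{proof}
For $x \in \bC^n$ and a scalar $c$, put
$\tau_b = c + 2 \ri \mu (x_b + \ldots + x_n)$ and $\tau_{n + 1} = c$. If
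$z \neq y_b$ and the $b$th component of $(U - z) x$ equals $c$, then
$(y_b - z) x_b = \tau_{b + 1}$, that is,
\be
    \tau_b = \left( 1 + \frac{2 \ri \mu}{y_b - z} \right) \tau_{b + 1}.
\ee
Taking $c = 0$, we see that if the first $a - 1$ components of $(U - z) x$ and
the last $n - a$ components of $x$ vanish, then
\be
    \bse^* x = x_a \prod_{b < a} \left( 1 + \frac{2 \ri \mu}{y_b - z} \right).
\label{product_1}
\ee
Taking $c = 1$ and $x = (U - z)^{-1} \bse$, we obtain
\be
    1 + 2 \ri \mu \, \bse^* (U - z)^{-1} \bse
    = \prod_b \left( 1 + \frac{2 \ri \mu}{y_b - z} \right).
\label{product_2}
\ee

Since $\psi^a = (x, 0)$ with $U x = y_a x$ and $x_a = 1$, the first formula in
(\ref{T_sums}) follows from (\ref{product_1}).

Next write $\psi^{-a} = (x + x', x)$, so that $E^* \psi^{-a} = \bse^* x'$ and
$x_a = 1$. The eigenvalue equation reads
\be
    U^* x = y_a x,
    \qquad
    (U + y_a) x' = -2 (y_a + \ri \nu) x.
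\label{eigen_equation}
\ee
Reversing the order of the indices and the sign of $\mu$ in (\ref{product_1})
gives
\be
    \sigma := \bse^* x
    = \prod_{b > a} \left( 1 + \frac{2 \ri \mu}{y_a - y_b} \right).
\ee
By (\ref{U_relation}) we have
$2 (y_a + \ri \mu) x = (U + y_a) x + 2 \ri \mu \sigma \bse$. Substituting this
in (\ref{eigen_equation}) and using (\ref{product_2}) at $z = -y_a$, we get
\be
    \bse^* x'
    = -\sigma \, \frac{y_a + \ri \nu}{y_a + \ri \mu}
        \prod_b \left( 1 + \frac{2 \ri \mu}{y_a + y_b} \right).
\ee
The factor with $b = a$ is $(y_a + \ri \mu) / y_a$, so comparison with
(\ref{v_a}) proves the second formula in (\ref{T_sums}).

The left side of (\ref{T_trace}) is the trace of the upper right block of
$T(y)^{-1}$. This block is
$U^{-1} - (U^*)^{-1} + 2 \ri \nu U^{-1} (U^*)^{-1}$, and its trace is
$2 \ri \nu$ times the sum of the squared norms of the columns of $U^{-1}$. If
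$x$ is the $a$th column, then $x^* U x = 1 / y_a$ is real. Hence
(\ref{U_relation}) and (\ref{product_1}) give
\be
    \| x \|^2 = |\bse^* x|^2
    = \frac{1}{y_a^2} \prod_{b < a} \left( 1 + \frac{4 \mu^2}{y_b^2} \right).
\ee
The sum over $a$ telescopes, and (\ref{T_trace}) follows.
\end{proof}

\section{Scattering theory}
\label{SECTION_Scattering_theory}
We first compute the Sutherland phase shifts. The asymptotic data then provide
coordinates in which $\half \tr(e^{2 Q})$ is the RSvD Hamiltonian, and this
settles the second model.

\subsection{Scattering properties of the Sutherland model}
Fix $(q, p) \in \cP^S$, and let $L(t)$, $\tL(t)$ and $Q(t)$ be the above
matrices along its trajectory. Their entries satisfy
\be
    \tL_{j, k} = -\ri \mu E_j E_k (1 + \coth(\bsq_j - \bsq_k)),
    \quad
    \tL_{j, -j} = e^{2 \bsq_j} L_{j, -j}
    = \ri \frac{\nu e^{2 \bsq_j} + \kappa}{\sinh(2 \bsq_j)},
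\ee
where $k \neq \pm j$. By lemma \ref{LEMMA_repulsion}, the gaps in
$\bsq_1 > \ldots > \bsq_n > 0$ tend to infinity. So, as $t \to \pm \infty$,
with $y = p^\pm$ we have
\be
    L(t) \to \begin{bmatrix}
        \diag(y_a) & 0 \\
        -2 \ri \kappa & -\diag(y_a)
    \end{bmatrix}
    \quad \text{and} \quad
    \tL(t) \to T(y).
\label{limits}
\ee
The first limit has the simple eigenvalues $y_a$ and $-y_a$, with unit
eigenvectors
\be
    \gamma_a^{-1/2} (e_a - \ri \kappa y_a^{-1} e_{-a})
    \quad \text{and} \quad
    e_{-a}.
\label{limit_vectors}
\ee

Let $G(t)$ solve $\dot{G} = M G$ with $G(0) = 1$. By lemma \ref{LEMMA_Lax} it
is unitary, commutes with $\bsC$, and satisfies $L(t) = G(t) L G(t)^{-1}$,
where $L = L(q, p)$. The spectrum of $L$ therefore consists of the numbers
$\pm p_a^+$, and equally of the numbers $\pm p_a^-$. Since both $p^+$ and
$-p^-$ lie in $\mfc$, we conclude that
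\be
    p^+ = -p^- =: \lambda \in \mfc.
\label{lambda}
\ee
Let $u^j$ be a unit eigenvector of $L$ for the eigenvalue $\lambda_j$. From now
on the quantities (\ref{abbreviations}) are taken at $y = \pm \lambda$. We set
$\Delta_a(\lambda) = \ln(v_a / \pi_a)$. With
$\delta(x) = \half \ln(1 + 4 \mu^2 x^{-2})$ this reads
\be
\begin{split}
    \Delta_a(\lambda)
    = & -\sum_{b < a} \delta(\lambda_a - \lambda_b)
        + \sum_{b > a} \delta(\lambda_a - \lambda_b)
        + \sum_{b \neq a} \delta(\lambda_a + \lambda_b) \\
    & + \half \ln \left( 1 + \frac{\nu^2}{\lambda_a^2} \right)
        + \half \ln \left( 1 + \frac{\kappa^2}{\lambda_a^2} \right).
\end{split}
\label{Delta}
\ee

\begin{LEMMA}
\label{LEMMA_norming}
For every $a$ and for both choices of sign,
\be
    \pi_a e^{2 q_a^\pm}
    = \gamma_a |E^* e^Q u^{\pm a}|^2
    = v_a^2 \pi_a^{-1} e^{-2 q_a^\mp}.
\label{norming}
\ee
\end{LEMMA}

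\begin{proof}
Let $u$ be a unit eigenvector of $L$ with eigenvalue $z$. Then $u(t) = G(t) u$
is a unit eigenvector of $L(t)$, and $e^{Q(t)} u(t)$ is an eigenvector of
$\tL(t)$, both with eigenvalue $z$. The last equation in (\ref{Lax}) gives
\be
    E^* e^{Q(t)} u(t) = e^{t z} E^* e^Q u.
\label{exponential}
\ee
Let $t$ tend to one of $\pm \infty$, let $(x, y)$ be the asymptotic state at
that end, and choose $j$ so that $y_j = z$. The eigenline of a simple
eigenvalue depends continuously on the matrix. By (\ref{limits}) and
(\ref{limit_vectors}), it follows that $|u_j(t)|^2$ tends to $\gamma_a^{-1}$ if
$j = a$, and to $1$ if $j = -a$. For the same reason the eigenvector
\be
    \psi(t) = \frac{e^{Q(t)} u(t)}{e^{\bsq_j(t)} u_j(t)}
\ee
of $\tL(t)$, whose $j$th component is $1$, tends to $\psi^j$. Now
(\ref{exponential}) says that
\be
    E^* e^Q u = e^{\bsq_j(t) - t y_j} \, u_j(t) \, E^* \psi(t).
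\label{key}
\ee
Passing to the limit and using (\ref{T_sums}), we find
\be
    \gamma_a |E^* e^Q u|^2 =
    \begin{cases}
        \pi_a e^{2 x_a} & \text{if } j = a, \\
        v_a^2 \pi_a^{-1} e^{-2 x_a} & \text{if } j = -a.
    \end{cases}
\ee
For $z = \pm \lambda_a$, the first case occurs at $t = \pm \infty$ and the
second at $t = \mp \infty$.
\end{proof}

\begin{THEOREM}
\label{THEOREM_Sutherland}
The Sutherland wave maps $W^S_\pm \colon \cP^S \rightarrow \cP^\pm$ and the
scattering map $S^S = W^S_+ \circ (W^S_-)^{-1} \colon \cP^- \rightarrow \cP^+$
are symplectomorphisms, and
\be
    S^S(x, y)
    = \left( -x_1 + \Delta_1(-y), \ldots, -x_n + \Delta_n(-y),
        -y_1, \ldots, -y_n \right).
\ee
\end{THEOREM}

\begin{proof}
The maps are symplectomorphisms by lemma \ref{LEMMA_repulsion}. We have
$p^+ = -p^-$ by (\ref{lambda}), and the outer terms of (\ref{norming}) give
$q_a^+ + q_a^- = \Delta_a(\lambda)$.
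\end{proof}

\subsection{Action-angle duality}
Put $\theta = \half (q^- - q^+)$ and define
$\cS \colon \cP^S \rightarrow \cP^R$ by $\cS(q, p) = (\lambda, \theta)$. In
these variables the above results become
\be
    q_a^\pm = \mp \theta_a + \half \Delta_a(\lambda),
    \quad
    p_a^\pm = \pm \lambda_a,
    \quad
    \gamma_a |E^* e^Q u^{\pm a}|^2 = v_a e^{\mp 2 \theta_a}.
\label{dual_data}
\ee

\begin{LEMMA}
\label{LEMMA_duality}
The map $\cS$ is a symplectomorphism of $\cP^S$ onto $\cP^R$, and
\be
    H^R(\cS(q, p)) = \sum_a \cosh(2 q_a).
\label{H_R_trace}
\ee
\end{LEMMA}

\begin{proof}
By (\ref{dual_data}), $\cS$ is $W^S_+$ followed by the diffeomorphism
$(x, y) \mapsto (y, -x + \half \Delta(y))$ of $\cP^+$ onto $\cP^R$. The latter
is symplectic, since for $a < b$ both $\partial \Delta_a / \partial y_b$ and
$\partial \Delta_b / \partial y_a$ equal
$\delta'(y_a + y_b) - \delta'(y_a - y_b)$.

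To prove (\ref{H_R_trace}) we compute $\tr(e^{2 Q})$ on the eigenvectors of
$L$. For $u = u^j$ the first relation in (\ref{relations}) gives
$2 \lambda_j u^* \bsC u = 0$, so by the second one $\psi = e^Q u$ satisfies
$\psi^* \bsC \psi = 0$. Since $\psi$ is an eigenvector of $\tL$ with a real
eigenvalue, the third relation yields $\| \psi \|^2 = |E^* \psi|^2$. Thus
\be
    \gamma_a \| e^Q u^{\pm a} \|^2 = v_a e^{\mp 2 \theta_a}.
\label{norms}
\ee
The vectors $u^j$ need not be orthogonal, but they satisfy
\be
    \sum_j \gamma_{|j|} u^j (u^j)^* = 1 + \ri \kappa L^{-1} \bsC.
\label{completeness}
\ee
Indeed, along the trajectory the difference of the two sides is conjugated by
the unitary matrix $G(t)$, so it is enough to see that it tends to zero as
$t \to \infty$. By (\ref{limits}) and (\ref{limit_vectors}), both sides tend
to the matrix that acts on each plane spanned by $e_a$ and $e_{-a}$ as
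\be
    \begin{bmatrix}
        1 & \ri \kappa / \lambda_a \\
        -\ri \kappa / \lambda_a & 1 + 2 \kappa^2 / \lambda_a^2
    \end{bmatrix}.
\ee
Now multiply (\ref{completeness}) by $e^Q$ on both sides and take the trace.
Using (\ref{norms}) and $\bsC e^Q = e^{-Q} \bsC$, we get
\be
    \sum_a \cosh(2 q_a)
    = \sum_a v_a \cosh(2 \theta_a)
        - \frac{\ri \kappa}{2} \tr(\tL^{-1} \bsC).
\ee
By lemma \ref{LEMMA_Lax} the last trace is constant in time, so it equals
$\tr(T(\lambda)^{-1} \bsC)$. Inserting (\ref{T_trace}) turns the right side
into (\ref{H_R}).
\end{proof}

The asymptotics in \cite{Pusztai_NPB2013} are expressed through the duality
map coming from reduction. Our proofs do not use that map, but for comparison
we check that it equals $\cS$. By its definition, the image
$(\lambda, \theta)$ of $(q, p)$ satisfies
\be
    L = \eta_R h \, \diag(\lambda_j) h^{-1} \eta_R^{-1}
    \quad \text{and} \quad
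    e^Q = \eta_L \cA^{1/2} h^{-1} \eta_R^{-1}.
\ee
Here $\eta_L$ and $\eta_R$ are unitary, while $h$ and $\cA > 0$ are explicit
matrices with $\| h e_a \|^2 = \gamma_a^{1/2}$ and
$\cA_{a, a} = \gamma_a^{-1/2} v_a e^{-2 \theta_a}$ (see section 2.3 of
\cite{Pusztai_NPB2013}). So $\lambda$ is again the positive spectrum of $L$,
and the unit eigenvector $u^a = \gamma_a^{-1/4} \eta_R h e_a$ obeys
(\ref{norms}). As this equation determines $\theta_a$, the two maps agree. In
particular, (\ref{S_asymptotics}) and (\ref{dual_data}) recover Lemma 1 of
\cite{Pusztai_NPB2013}.

\subsection{Scattering properties of the RSvD model}
With lemma \ref{LEMMA_duality} proved, only first order perturbation theory
remains. In this last step we follow the argument of \cite{Pusztai_NPB2013}.

\begin{LEMMA}
\label{LEMMA_RSvD}
The RSvD flow is complete. As $t \to \pm \infty$, the trajectory starting at
$\cS(q, p)$ satisfies
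\be
    \bslambda_a(t) = 2 t \sinh(\pm 2 q_a) \mp p_a + O(|t|^{-1}),
    \qquad
    \bstheta_a(t) = \pm q_a + O(t^{-2}).
\label{R_asymptotics}
\ee
\end{LEMMA}

\begin{proof}
By lemma \ref{LEMMA_duality}, the trajectory is the image under $\cS$ of the
line with constant positions $q_a$ and momenta $p_a - 2 t \sinh(2 q_a)$. Hence
it exists for all $t$, and the numbers $\pm \bslambda_a(t)$ are the eigenvalues
of $L - 2 t \sinh(2 Q)$, where $L = L(q, p)$.

The diagonal matrix $-2 \sinh(2 Q)$ has the simple eigenvalue $2 \sinh(2 q_a)$
with eigenvector $e_{-a}$, and $L_{-a, -a} = -p_a$. For small $s$, the matrix
$s L - 2 \sinh(2 Q)$ therefore has an eigenvalue
$2 \sinh(2 q_a) - s p_a + s^2 \varepsilon_a(s)$, with $\varepsilon_a$ analytic
near zero. Put $s = 1 / t$ and multiply by $t$. For large $|t|$ the resulting
$n$ eigenvalues have the sign of $t$, and their moduli decrease with $a$. Thus
\be
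    \bslambda_a(t)
    = \sgn(t) \left( 2 t \sinh(2 q_a) - p_a
        + t^{-1} \varepsilon_a(1 / t) \right).
\ee
This proves the first estimate. It also gives
$\dot{\bslambda}_a = 2 \sinh(\pm 2 q_a) + O(t^{-2})$ and
$v_a(\bslambda) = 1 + O(t^{-2})$. The second estimate now follows from
Hamilton's equation
$\dot{\bslambda}_a = 2 \sinh(2 \bstheta_a) v_a(\bslambda)$.
\end{proof}

The RSvD wave maps $W^R_\pm$ send $(\lambda, \theta)$ to the data
$(\lambda^\pm, \theta^\pm)$ determined by $\bstheta_a(t) \to \theta_a^\pm$ and
$\bslambda_a(t) - 2 t \sinh(2 \theta_a^\pm) \to \lambda_a^\pm$ as
$t \to \pm \infty$.

\begin{THEOREM}
\label{THEOREM_RSvD}
The RSvD wave maps $W^R_\pm \colon \cP^R \rightarrow \cP^\pm$ and the
scattering map $S^R = W^R_+ \circ (W^R_-)^{-1} \colon \cP^- \rightarrow \cP^+$
are symplectomorphisms, and
\be
    S^R(x, y) = (-x, -y).
\ee
\end{THEOREM}

\begin{proof}
By (\ref{R_asymptotics}), $W^R_\pm \circ \cS$ is the map
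$(q, p) \mapsto (\mp p, \pm q)$, a symplectomorphism of $\cP^S$ onto
$\cP^\pm$. Together with lemma \ref{LEMMA_duality}, this proves all the claims.
\end{proof}

\section{Discussion}
\label{SECTION_Discussion}
The proof shows where the factorization comes from. In (\ref{key}) a
time-independent number is written as a product of three factors. In the limit
the first gives the asymptotic phase, and the second gives the
$\kappa$-dependent term of (\ref{Delta}). The third is found by back
substitution in a triangular matrix, which produces the remaining terms one by
one. Since $L$ and $\tL$ have finite limits with simple spectrum, continuity of
eigenlines replaces the analysis of exponential matrix flows. The RSvD Lax
matrix is never needed, because the dynamics depends only on the trace
(\ref{H_R_trace}).

The method requires all particles to separate, so it does not apply as it
stands to the trigonometric models or to couplings that admit bound states. It
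would be interesting to know whether a similar triangular limit shortens the
treatment of the hyperbolic van Diejen systems in \cite{Pusztai_CMP2018}.

\end{document}
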